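\documentclass[12pt,letterpaper,fleqn]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}

\def\Real{{\mathbb R}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\o{\omega}
\def\vt{\vartheta}
\def\cD{{\cal D}}
\def\ft{{\mathfrak t}}
\def\fd{{\mathfrak d}}
\def\dH{\delta_{\rm H}}
\def\hp{\widehat\pi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Quantization of differential Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize every differential Poisson algebra, on any manifold and to all orders in $\hbar$, using the disk Feynman rules of its two-dimensional supersymmetric sigma model. The result is a covariant and strictly associative star product of differential forms, for which the undeformed de Rham operator obeys the Leibniz rule. The construction rests on the fact that the rigid supersymmetry makes the curvature of the quantum Fedosov connection vanish identically. Up to equivalence, every deformation of the de Rham algebra by differential operators arises in this way, and the equivalence classes correspond bijectively to formal differential Poisson brackets modulo formal diffeomorphisms. For the backgrounds of Arias, Boulanger, Sundell and Torres-Gomez, the product of zero-forms is equivalent to Kontsevich's. Finally, the integral of forms is a graded trace if and only if one explicit vector field vanishes.
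\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Field theory on a quantized manifold needs an exterior calculus as well as a product of functions. A deformation of the algebra $\Omega(N)$ of forms on a manifold $N$, together with its differential, gives at first order in $\hbar$ a graded Poisson bracket of forms that is compatible with $d$. This structure is called a differential Poisson algebra \cite{Chu,Beggs,Hawkins}. For functions, Kontsevich showed that every Poisson bracket can be quantized \cite{Kontsevich}, and Cattaneo and Felder obtained his formula from the Poisson sigma model on the disk \cite{CF}. Arias, Boulanger, Sundell and Torres-Gomez \cite{ABST} constructed a supersymmetric sigma model for a class of differential Poisson algebras. They proposed that its perturbative quantization gives a covariant differential star product algebra of Kontsevich type.

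The classical model has since been identified with a Poisson sigma model whose target is the supermanifold $T[1]N$ \cite{AST}, extended to other supersymmetries \cite{BCL}, and related to A-type models \cite{AS}. Its quantization is listed as an open problem in \cite{AST,BCL}. On the algebraic side, all-order calculi are known in special cases, such as deformations along torus actions (see \cite{Hawkins}) and enveloping algebras \cite{MT}. Covariant products of forms on symplectic manifolds were found through order $\hbar^2$ in \cite{Tagliaferro,Zumino}. As pointed out in \cite{AST}, the product of \cite{Zumino} is incompatible with $d$ at that order, which suggested that $d$ must be deformed, or even that associativity holds only up to homotopy. The formality theorems for graded and differential graded manifolds \cite{CFrel,LSX} do not decide the matter as they stand. Applied to $d$ together with the bracket, they give an associative product and a deformed derivation whose square is only known to be a commutator with a two-form.

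In this paper we solve the problem for all differential Poisson algebras. We allow Poisson bi-vectors of non-constant rank, and also the $S$-tensor that was set to zero in \cite{ABST}. The product takes the form
\[
\o\star\eta=p\,\big(q\,\o\circ q\,\eta\big)\ ,\qquad
d(\o\star\eta)=d\o\star\eta+(-1)^{|\o|}\,\o\star d\eta\ ,
\]
where $q$ assigns a boundary vertex operator to a form, $\circ$ is the sum of the disk diagrams, and $p$ is an explicit descent map. In particular, the necessary conditions for deforming $\Omega(N)$ found by Hawkins \cite{Hawkins} are sufficient in the formal setting. We then prove three further results. The first is a complete classification of the deformations of $(\Omega(N),\wedge,d)$. The second is that, for the backgrounds of \cite{ABST}, the product of zero-forms lies in Kontsevich's equivalence class, as was expected in \cite{AST}, although fermion loops alter the formula. The third is a necessary and sufficient condition for $\int_N$ to be a graded trace, which is what an action of Chern--Simons type requires.

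We use the local formality theorem \cite{Kontsevich,CFrel} and its cyclicity \cite{FS} as input. The globalization scheme is that of Fedosov \cite{Fedosov}, Cattaneo, Felder and Tomassini \cite{CFT} and Dolgushev \cite{Dolgushev}. The idea that a symmetry survives quantization if it acts linearly on the fibers comes from the equivariant formality theorem of \cite{Dolgushev}. What is special here is that the supersymmetry has no cohomology on the relevant operators. This removes the curvature term of \cite{CFT}, and it takes the place of averaging over a group in the classification. Throughout, perturbative quantization means the diagrammatic series of \cite{CF}, and no argument relies on manipulating a functional integral.

Section \ref{Sec:2} contains the definitions and shows that $d$ never needs to be deformed. In Section \ref{Sec:3} we recall the sigma model and derive the supersymmetry Ward identity of its diagrams. The star product is constructed in Section \ref{Sec:4} and the classification is proved in Section \ref{Sec:5}. Section \ref{Sec:6} treats zero-forms, traces and examples, and we conclude in Section \ref{Sec:7}. Conventions and some standard facts are collected in Appendix \ref{App}.

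\section{Differential Poisson and star product algebras}\label{Sec:2}

In this section we define the classical and quantum structures, and introduce a homotopy for the action of $d$ on differential operators that will be used repeatedly.

\subsection{Definitions}\label{Sec:2.1}

Let $N$ be a connected smooth manifold of dimension $n$. A differential Poisson bracket $\pi=\{\cdot,\cdot\}$ is a degree preserving, graded skew-symmetric bi-derivation of $\Omega(N)$ that obeys the graded Jacobi identity and
\be d\{\o,\eta\}=\{d\o,\eta\}+(-1)^{|\o|}\{\o,d\eta\}\ .\ee
In local coordinates $\phi^\a$, with $\theta^\a:=d\phi^\a$, it is given by
\be \{\phi^\a,\phi^\b\}=\Pi^{\a\b}\ ,\quad
\{\phi^\a,\theta^\b\}=\Upsilon^{\a\b}=\theta^\g\Upsilon^{\a\b}_\g\ ,\quad
\{\theta^\a,\theta^\b\}=d\Upsilon^{\a\b}\ ,\ee
where
\be \Upsilon^{\a\b}-\Upsilon^{\b\a}=d\Pi^{\a\b}\ .\label{Ups}\ee
If there is a connection $\nabla$ with coefficients $\Gamma^\a_{\b\g}$ whose transpose preserves $\Pi$, then
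\be \Upsilon^{\a\b}_\g=S^{\a\b}_\g-\Pi^{\a\delta}\Gamma^\b_{\delta\g}\ ,\label{Stensor}\ee
with $S$ a tensor that is symmetric in $\a\b$ \cite{ABST}. The backgrounds of \cite{ABST} are those with such a connection and $S=0$. For them $\Pi$ has constant rank, $\{f,\o\}=\Pi^{\a\b}\partial_\a f\,\nabla_\b\o$ for functions $f$, and the Jacobi identity makes $\nabla$ flat along the symplectic leaves. Only the result of Section \ref{Sec:6.1} needs these assumptions.

A \emph{formal} differential Poisson bracket is a series $\pi_\hbar=\hbar\pi_1+\hbar^2\pi_2+\cdots$ that obeys the same axioms over $\Real[[\hbar]]$. An example is $\pi_\hbar=\hbar\pi$. Two formal brackets are equivalent if they are related by a formal diffeomorphism $\exp L_X$, where $X$ is a series of vector fields of order $\hbar$ and $L_X$ is the Lie derivative.

A \emph{differential star product algebra} on $N$ consists of $\Real[[\hbar]]$-linear operations
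\be \o\star\eta=\o\wedge\eta+\sum_{k\ge1}\hbar^k m_k(\o,\eta)\ ,\qquad d_\hbar=d+\sum_{k\geq1}\hbar^k d_k\ee
that make $\Omega(N)[[\hbar]]$ an associative differential graded algebra with unit $1$. Here the $m_k$ are bi-differential operators of degree zero and the $d_k$ are differential operators of degree one. An equivalence is an isomorphism $T=1+\sum_{k\ge1}\hbar^kT_k$ of differential graded algebras in which the $T_k$ are differential operators of degree zero.

\subsection{Supersymmetric operators}\label{Sec:2.2}

Consider the algebra of forms on a formal neighborhood of a point,
\be W=\Real[[y^1,\dots,y^n]]\otimes\Lambda[\vt^1,\dots,\vt^n]\ ,\qquad Q=\vt^\a\frac{\partial}{\partial y^\a}\ .\ee
We write $z=(y,\vt)$ and refer to the degree in $\vt$ as the \emph{weight}. An operator of \emph{rank} $r$ is a multi-differential operator on $W$ with $r$ arguments, that is, a finite sum
\be \Phi=\sum w\cdot \partial_{I_1}\otimes\cdots\otimes\partial_{I_r}\ ,\qquad w\in W\ ,\label{Phi}\ee
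where the $\partial_{I}$ are monomials in $\partial/\partial y$ and $\partial/\partial\vt$. Operators of rank zero are elements of $W$. We call $\Phi$ \emph{normalized} if it vanishes whenever an argument equals $1$. Polyvector fields are the graded skew-symmetric multi-derivations.

We call $\Phi$ \emph{supersymmetric} if it has weight zero and $Q\cdot\Phi=0$, that is, if
\be Q\,\Phi(a_1,\dots,a_r)=\sum_i(-1)^{|a_1|+\dots+|a_{i-1}|}\,\Phi(a_1,\dots,Qa_i,\dots,a_r)\ .\ee
Let $\ft$ be the space of supersymmetric polyvector fields of rank at least one. Let $\fd$ be the space of normalized supersymmetric operators of rank at least one, and $\fd_1$ its part of rank one. The Schouten bracket makes $\ft$ a graded Lie algebra. The Gerstenhaber bracket and the Hochschild differential $\dH$ make $\fd$ a differential graded Lie algebra. Replacing $(W,Q)$ by $(\Omega(N),d)$ defines $\ft(N)$ and $\fd(N)$.

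On the tensor product \eqref{Phi}, $Q$ acts as an odd derivation. It sends $w$ to $Qw$, $\partial/\partial\vt^\a$ to $\partial/\partial y^\a$, and $\partial/\partial y^\a$ to zero. Define a second odd derivation by
\be K w=0\ ,\qquad K\frac{\partial}{\partial y^\a}=\frac{\partial}{\partial\vt^\a}\ ,\qquad K\frac{\partial}{\partial \vt^\a}=0\ .\ee
Evaluating on generators, one finds
\be QK+KQ=m\ ,\label{QK}\ee
where $m$ counts the total number of derivatives in \eqref{Phi}. On normalized operators of positive rank $m$ is invertible, so for these
\be Q\cdot\Phi=0\quad\Longrightarrow\quad \Phi=Q\cdot\big(m^{-1}K\Phi\big)\ .\label{exact}\ee
It follows that
\be P:=m^{-1}QK\label{P}\ee
projects the normalized operators of weight zero and positive rank onto $\fd$, and the polyvector fields among them onto $\ft$. The projector is $GL(n)$-equivariant, preserves $m$ and the $z$-degree of the coefficient $w$, and commutes with $\partial/\partial y^\a$ acting on $w$. It also commutes with $\dH$. Indeed, $\dH$ leaves $w$ alone and splits the monomials $\partial_I$ by the Leibniz rule, which commutes with every linear map of the derivatives. All of these formulas hold equally for forms on a coordinate chart.

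\subsection{Rigidity of the de Rham operator}\label{Sec:2.3}

Let us show that \emph{every differential star product algebra is equivalent to one with $d_\hbar=d$.}

Consider the sheaves of normalized differential operators on forms, of a given weight and of order at most $m_0$ in $\partial/\partial\phi$ and $\partial/\partial\theta$. They are modules over the smooth functions, hence fine, and they vanish unless the weight lies between $-n$ and $n$. By \eqref{exact} they form an exact complex under $[d,\cdot\,]$. A bounded exact complex of fine sheaves is exact on global sections.

Now suppose that $d_\hbar=d+\hbar^kd_k+O(\hbar^{k+1})$. The Leibniz rule gives $d_k1=0$, and $d_\hbar^2=0$ gives $[d,d_k]=0$. Hence $d_k=[d,T_k]$ for a globally defined, normalized operator $T_k$ of weight zero, and
\be (1+\hbar^kT_k)\,d_\hbar\,(1+\hbar^kT_k)^{-1}=d+O(\hbar^{k+1})\ .\ee
The product of these transformations converges order by order in $\hbar$. Transporting $\star$ along it proves the claim.

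\section{Poisson sigma model}\label{Sec:3}

In this section we recall the model and its diagrams in variables on which the supersymmetry acts linearly. We then show that the diagrams preserve supersymmetry, and that those without boundary insertions sum to zero.

\subsection{The action and its background expansion}

For $S=0$, the action of \cite{ABST} is
\be \int_{M_2}\Big(\eta_\a\wedge d\phi^\a+\tfrac12\Pi^{\a\b}\eta_\a\wedge\eta_\b+\chi_\a\wedge\nabla\theta^\a+\tfrac14\widetilde R_{\g\delta}{}^{\a\b}\chi_\a\wedge\chi_\b\,\theta^\g\theta^\delta\Big)\ ,\label{action}\ee
where $\widetilde R$ is the curvature of the transposed connection, with one index raised by $\Pi$. In terms of $\widehat\eta_\a=\eta_\a+\Gamma^\b_{\a\g}\chi_\b\theta^\g$, the kinetic term is canonical and the rigid supersymmetry reads
\be \delta_{\rm f}\,(\phi^\a,\theta^\a,\chi_\a,\widehat\eta_\a)=(\theta^\a,0,-\widehat\eta_\a,0)\ .\ee
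In these variables \eqref{action} is the Poisson sigma model of the bi-vector $\pi$ on $T[1]N$ \cite{AST}. The latter model is defined for every differential Poisson bracket, and it is the one we quantize.

To expand around a point $x\in N$, we choose a formal exponential map. This is a smooth family of formal maps $e_x$ from $T_xN$ to $N$ with $e^\a_x(y)=x^\a+y^\a+O(y^2)$. The geodesics of any connection provide one. We substitute
\be \phi^\a=e^\a_x(y)\ ,\qquad \theta^\a=\vt^\b\,\frac{\partial e^\a_x(y)}{\partial y^\b}\ ,\label{split}\ee
and transform the momenta by the cotangent lift. The kinetic term stays canonical, and $\delta_{\rm f}$ acts on the fluctuations $z$ as the linear vector field $Q$. We write $\tau\o$ for the result of the substitution \eqref{split} in a form $\o$, and use the same symbol for the expansion of polyvector fields and operators. Thus $\tau\o$ is a section of the bundle with fiber $W$ associated to the frame bundle, and
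\be \tau(\o\wedge\eta)=\tau\o\;\tau\eta\ ,\qquad \tau\, d\o=Q\,\tau\o\ .\ee

\subsection{Disk diagrams}\label{Sec:3.2}

We adopt the Feynman rules of \cite{CF}, with tadpoles omitted. A polyvector field $\g_i$ of rank $r_i$ gives a bulk vertex with $r_i$ outgoing lines. Each line differentiates the vertex at which it ends, and carries Kontsevich's harmonic angle form, which is the same for bosons and fermions. The coefficient of a diagram is the integral of the product of these forms over the positions of the vertices in the upper half-plane and on its boundary, modulo real translations and dilations. Summing the diagrams with bulk vertices $\g_1,\dots,\g_k$ gives an operator
\be U_k(\g_1,\dots,\g_k)\qquad\mbox{of rank}\qquad \textstyle\sum_i r_i-2k+2\ ,\label{rank}\ee
whose arguments are the boundary insertions. We shall use the following known properties.

\begin{itemize}
\item[(K1)] The $U_k$ form an $L_\infty$-morphism from polyvector fields to multi-differential operators. Its first component is the Hochschild--Kostant--Rosenberg quasi-isomorphism, which is a constant multiple of the inclusion in each rank. It sends a vector field to itself and a bi-vector $\{\cdot,\cdot\}$ to $\frac12\{\cdot,\cdot\}$.
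\item[(K2)] The $U_k$ are built from derivatives and index contractions. They are therefore equivariant under $GL(n)$ and under all linear vector fields, even or odd.
\item[(K3)] For $k\geq2$, a diagram vanishes if some bulk vertex has one outgoing line and at most one incoming line. Hence $U_k=0$ if an argument is an affine vector field, or if all arguments are vector fields.
\item[(K4)] The operators \eqref{rank} are normalized.
\item[(K5)] Suppose that all $\g_i$ are divergence-free for the measure $d^ny\,d^n\vt$. If \eqref{rank} has rank one, it is skew-adjoint. If it has rank two, its value is a total derivative.
\end{itemize}

Properties (K1)--(K4) go back to Kontsevich \cite{Kontsevich}; see also \cite{CFT}, and \cite{CFrel} for graded targets. Property (K5) follows from the theorem of Felder and Shoikhet \cite{FS}. The passage from even coordinates to $W$ is explained in Appendix \ref{App}.

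\subsection{Supersymmetry Ward identity}\label{Sec:3.3}

We claim that \emph{$U$ restricts to an $L_\infty$-quasi-isomorphism from $\ft$ to $\fd$.}

Both $Q$ and the weight operator $\vt^\a\partial/\partial\vt^\a$ are linear vector fields. By (K2), $U_k$ preserves the total weight and obeys
\be Q\cdot U_k(\g_1,\dots,\g_k)=\sum_i\pm\, U_k(\g_1,\dots,Q\cdot\g_i,\dots,\g_k)\ .\label{Ward}\ee
Thus $U_k(\g_1,\dots,\g_k)$ is supersymmetric for $\g_i\in\ft$, and by (K4) it belongs to $\fd$ if its rank is positive. Suppose that its rank is zero. By \eqref{exact} we have $\g_1=Q\cdot\lambda$ with $\lambda$ a polyvector field of weight $-1$, so that
\be U_k(\g_1,\dots,\g_k)=\pm\, Q\,U_k(\lambda,\g_2,\dots,\g_k)=0\ ,\label{vanish}\ee
since $W$ has no elements of weight $-1$. Hence $U$ maps $\ft$ to $\fd$.

Finally, $\dH$ vanishes in rank zero and preserves the weight. So $U_1$ remains a quasi-isomorphism between the polyvector fields and the normalized operators of positive rank and weight zero. It commutes with the projector $P$. Therefore $U_1:\ft\to\fd$ is a direct summand of a quasi-isomorphism, and is itself one.

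\section{Covariant star product}\label{Sec:4}

In this section we prove the following existence theorem. \emph{For every formal differential Poisson bracket $\pi_\hbar$ and every formal exponential map, Eq.~\eqref{star} below defines a differential star product algebra with $d_\hbar=d$, whose graded commutator is $\hbar\pi_1+O(\hbar^2)$. The construction is covariant, and the equivalence class does not depend on the exponential map.}

\subsection{The classical connection}\label{Sec:4.1}

For $E=W,\ft,\fd$, let $\Omega(N;E)$ denote the forms in $dx$ with values in the bundle with fiber $E$. Differentiating \eqref{split} with respect to $x$, one finds that $D\tau\o=0$, where
\be D=d_x+L_A\ ,\qquad A^\a=-\Big[\Big(\frac{\partial e_x}{\partial y}\Big)^{-1}d_xe_x\Big]^\a=-dx^\a+O(y)\ ,\label{D}\ee
and, writing $A^\a=dx^\g A^\a_\g$,
\be L_A=dx^\g\Big(A_\g^\a\,\frac{\partial}{\partial y^\a}+\vt^\b\,\frac{\partial A_\g^\a}{\partial y^\b}\,\frac{\partial}{\partial\vt^\a}\Big)\ .\label{LA}\ee
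This is the usual flat connection on the jets of forms. Under a change of chart on $N$, the variables $z$ transform linearly and $L_A$ acquires an inhomogeneous term that is linear in $z$. Since $L_A$ is a Lie derivative along the fiber, it takes values in $\ft$. Hence $D$ anticommutes with $Q$ and acts on $\Omega(N;\ft)$ and $\Omega(N;\fd)$.

We need the following resolution property. \emph{For $E=W,\ft,\fd$, the complex $(\Omega(N;E),D)$ is exact in positive form degree, and $\tau$ identifies $\Omega(N)$, $\ft(N)$ and $\fd(N)$, respectively, with its flat sections.}

To prove it, write $D=-\delta+D'$, where $\delta=dx^\a\partial/\partial y^\a$ acts on the coefficients $w$. By \eqref{D}, $D'$ does not lower their $z$-degree. Let $\kappa$ be $y^\a\partial/\partial(dx^\a)$ divided by the total degree in $y$ and $dx$, and zero where that degree vanishes. Then
\be \delta\kappa+\kappa\delta=1-(\,\cdot\,)\big|_{y=dx=0}\ .\label{kappa}\ee
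The map $\kappa$ does not preserve supersymmetry, but $P\kappa$ does (for $E=W$ we put $P=1$). Since $P$ commutes with $\delta$, we have $\delta P\kappa+P\kappa\delta=1$ on $\Omega(N;E)$ in positive form degree. In those degrees the operator
\be H:=-(D\,P\kappa+P\kappa\,D)\ee
differs from the identity by terms that raise the $z$-degree, so it is invertible. It also commutes with $D$. Hence $Da=0$ implies $a=-D(P\kappa H^{-1}a)$. None of these maps increases the order of a differential operator.

In form degree zero, \eqref{kappa} shows that a flat section of $W$ is determined by its value at $y=0$, so it equals $\tau\o$ for a unique $\o$. A flat section $\Phi$ of $\ft$ or $\fd$ maps flat sections of $W$ to flat sections, and thus defines an operator on $\Omega(N)$. Setting $y=0$ shows that this operator is differential, and it inherits the defining properties of $\ft$ or $\fd$. Its expansion is $\Phi$, because the $\tau\o$ realize all finite jets at each point.

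\subsection{The quantum connection}\label{Sec:4.2}

In the sigma model, a variation of the base point $x$ inserts $L_A$ as an additional bulk vertex \cite{BCM}. Following \cite{CFT,Dolgushev}, we extend $U$ linearly over forms in $dx$ and define
\be U^A_k(\g_1,\dots,\g_k):=\sum_{j\geq0}\frac1{j!}\,U_{j+k}(\underbrace{L_A,\dots,L_A}_{j},\g_1,\dots,\g_k)\ .\label{UA}\ee
The sum is finite, as $L_A$ is a one-form. In a chart, $D^2=0$ says that $L_A$ is a Maurer--Cartan element, and by (K3) its image under $U$ is $L_A$ itself. Thus \eqref{UA} is the twist of $U$ by $L_A$. By (K2) and (K3) it does not depend on the chart. By Section \ref{Sec:3.3}, it is an $L_\infty$-morphism
\be U^A:\ (\Omega(N;\ft),D)\ \longrightarrow\ (\Omega(N;\fd),D+\dH)\ .\label{UAmap}\ee

The expanded bracket $\hp:=\tau\pi_\hbar$ obeys $D\hp=0$ and $[\hp,\hp]=0$. Its image under \eqref{UAmap} is therefore a Maurer--Cartan element $\mu$. By \eqref{rank}, the term with $j$ insertions of $L_A$ has rank $2-j$, so that $\mu=B+C+F$ with
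\begin{align}
B&=\sum_{k\geq1}\frac1{k!}\,U_k(\hp,\dots,\hp)\ ,\label{B}\\
C&=\sum_{k\geq1}\frac1{k!}\,U_{k+1}(L_A,\hp,\dots,\hp)\ ,\label{C}\\
F&=\frac12\sum_{k\geq1}\frac1{k!}\,U_{k+2}(L_A,L_A,\hp,\dots,\hp)\ .\label{F}
\end{align}
In the bosonic model, $F$ is a curvature term that has to be compensated by a further correction of the connection \cite{CFT}. Here \eqref{vanish} gives
\be F=0\ .\ee
Let us define
\be a\circ b:=ab+B(a,b)\ ,\qquad \cD:=D+C\ .\ee
The components of the Maurer--Cartan equation in form degrees zero, one and two say that $\circ$ is associative, that $\cD$ is a graded derivation of $\circ$, and that $\cD^2=0$. Since $B$ and $C$ take values in $\fd$, we also have
\be Q(a\circ b)=Qa\circ b+(-1)^{|a|}a\circ Qb\ ,\qquad Q\cD+\cD Q=0\ .\label{Qcirc}\ee
For the same reason, $1$ is the unit of $\circ$, and $\cD$ reduces to $d_x$ on $z$-independent forms. The $\cD$-flat sections of $W[[\hbar]]$ thus form a differential graded algebra $({\cal V},\circ,Q)$. Its elements are the vertex operators that are insensitive to the choice of base point.

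\subsection{Vertex operators and descent}\label{Sec:4.3}

The space ${\cal V}$ is parametrized by Fedosov's recursion. Given $\o\in\Omega(N)[[\hbar]]$, regarded as a $y$-independent section $\o(x,\vt)$, consider
\be a=\o(x,\vt)+\kappa(\cD+\delta)a\ .\label{rec}\ee
At order $\hbar^0$ the operator $\kappa(\cD+\delta)$ raises the $y$-degree. Hence \eqref{rec} has a unique solution $a=:\tau_\hbar\o$, found by induction on the order in $\hbar$ and, at each order, on the $y$-degree. Each of its coefficients is a differential operator applied to $\o$.

This solution is flat. Indeed, $b=\cD a$ obeys $\cD b=0$, and \eqref{kappa} and \eqref{rec} give $\kappa b=0$. Thus $b=\kappa(\cD+\delta)b$, and the same induction gives $b=0$. Conversely, every flat section solves \eqref{rec} with $\o=a|_{y=0}$. Therefore $\tau_\hbar=\tau+O(\hbar)$ is a bijection from $\Omega(N)[[\hbar]]$ to ${\cal V}$.

The map $\tau_\hbar$ need not intertwine $d$ and $Q$, so using it to identify ${\cal V}$ with forms would in general deform the differential. We use descent in the double complex $(\cD,Q)$ instead, in the standard form given by homological perturbation theory. Let $\varepsilon$ denote evaluation at $z=0$. Let $h$ be $y^\a\partial/\partial\vt^\a$ divided by the $z$-degree, and zero in $z$-degree zero, so that
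\be Qh+hQ=1-\varepsilon\ .\label{h}\ee
For $a\in{\cal V}$ of weight $k$, define the $k$-form
\be p\,a:=\varepsilon R^k a\ ,\qquad R:=-\cD h\ .\label{p}\ee
Each factor of $R$ lowers the weight by one and raises the form degree by one. Let us show that
\be p\,Q=d\,p\ ,\qquad p\,\tau_\hbar=1+O(\hbar)\ .\label{pprop}\ee

If $\cD c=0$, then \eqref{Qcirc} and \eqref{h} give
\be QRc=\cD Qhc=\cD(c-\varepsilon c-hQc)=RQc-d_x\varepsilon c\ .\label{QR}\ee
This applies to each $a_j:=R^ja$. For $j<k$ the weight of $a_j$ is positive, so $\varepsilon a_j=0$, and we obtain $R^kQa=Qa_k$. Since $a_k$ has weight zero, $Ra_k=0$, and one more use of \eqref{QR} gives
\be R^{k+1}Qa=RQa_k=d_x\varepsilon a_k\ .\ee
This is the first relation in \eqref{pprop}. For the second, set $\hbar=0$. Then $R$ does not lower the $y$-degree. On a $y$-independent term of weight $l$ it acts as $l^{-1}dx^\a\partial/\partial\vt^\a$, up to terms of positive $y$-degree. Hence $p$ sets $y=0$ and replaces $\vt$ by $dx$, which sends $\tau\o$ to $\o$.

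\subsection{The product}\label{Sec:4.4}

By \eqref{pprop}, $p\tau_\hbar$ is an invertible series of differential operators. Hence $p:({\cal V},Q)\to(\Omega(N)[[\hbar]],d)$ is an isomorphism of complexes, with inverse $q:=\tau_\hbar(p\tau_\hbar)^{-1}$. We define
\be \o\star\eta:=p\,\big(q\,\o\circ q\,\eta\big)\ .\label{star}\ee
This product is transported from $({\cal V},\circ,Q)$, and $p1=1$. It is therefore associative and unital, it preserves the form degree, and it obeys
\be d(\o\star\eta)=d\o\star\eta+(-1)^{|\o|}\,\o\star d\eta\ .\ee
At each order in $\hbar$, finitely many diagrams and Taylor coefficients contribute, so $\star$ is bi-differential. Finally, $q=\tau+O(\hbar)$ and $B=\frac\hbar2\tau\pi_1+O(\hbar^2)$. Hence $\star$ reduces to $\wedge$ at $\hbar=0$, and its graded commutator is $\hbar\pi_1+O(\hbar^2)$.

Every step is natural in the pair $(\pi_\hbar,e)$. If $e$ is the geodesic map of a connection $\Gamma$, then any diffeomorphism $\varphi$ obeys
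\be \varphi^*\big(\o\star_{\pi,\Gamma}\eta\big)=\varphi^*\o\;\star_{\varphi^*\pi,\,\varphi^*\Gamma}\;\varphi^*\eta\ .\ee
For the model \eqref{action} one may use the connection in the action, so that no additional background field is needed. On $\Real^n$ with $e_x(y)=x+y$, (K3) gives $C=0$ and hence $q=\tau$. In that case \eqref{star} is Kontsevich's formula in the variables $(\phi,\theta)$.

It remains to compare two exponential maps $e$ and $e'$. They are related by $e'_x(y)=e_x(y+u_x(y))$ with $u=O(y^2)$, and so are joined by the family $e_x(y+tu_x(y))$. Sections \ref{Sec:3.3} and \ref{Sec:4.2} apply over $N\times[0,1]$, with $d_x$ replaced by $d_x+d_t$. The $t$-component of the flat connection is $\partial_t+L_{A_t}+O(\hbar)$ with $A_t=O(y^2)$. Parallel transport in $t$ can therefore be computed by induction on the order in $\hbar$ and the $y$-degree, and each coefficient depends on finitely many initial ones. The transport preserves $\circ$, $Q$ and flatness along $N$, and at $\hbar=0$ it sends $\tau\o$ to $\tau'\o$. Composing it with $q$ and $p'$ gives an equivalence from $\star$ to $\star'$. This completes the proof of the existence theorem.

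\subsection{The cohomology ring}\label{Sec:4.5}

The construction also shows that \emph{$(\Omega(N)[[\hbar]],\star,d)$ is quasi-isomorphic, as a differential graded algebra, to the undeformed de Rham algebra, and that $\o\star\eta-\o\wedge\eta$ is exact whenever $\o$ and $\eta$ are closed.}

Both algebras embed into $(\Omega(N;W)[[\hbar]],\circ,\cD+Q)$, the first through $q$ and the second as the $z$-independent forms. The first embedding is a quasi-isomorphism because $\cD$ is exact in positive form degree, as follows order by order from Section \ref{Sec:4.1}. The second is one because of \eqref{h}. If $\o$ is a closed $k$-form and $a=q\o$, then $Qa_j=0$ for $j\le k$ by \eqref{QR}, and
\be (\cD+Q)\sum_{j=0}^k ha_j=\sum_{j=0}^k\big(a_j-a_{j+1}-\varepsilon a_j\big)=q\,\o-\o\ .\ee
The two embeddings thus agree in cohomology, which proves the second statement.

\section{Classification}\label{Sec:5}

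In this section we show that there are no other deformations. \emph{The assignment $\pi_\hbar\mapsto\star$ induces a bijection from formal differential Poisson brackets on $N$, modulo formal diffeomorphisms, to equivalence classes of differential star product algebras on $N$.}

\subsection{Removing the quantum correction to the connection}\label{Sec:5.1}

Suppose that $C=\hbar^jC_j+O(\hbar^{j+1})$. Then $\cD^2=0$ gives $[D,C_j]=0$. By Section \ref{Sec:4.1}, $C_j=[D,\xi_j]$ for a section $\xi_j$ of $\fd_1$, and conjugation by $\exp(\hbar^j\xi_j)$ removes $C_j$. Iterating, we obtain a fiberwise operator $g=1+O(\hbar)$, with $g-1$ valued in $\fd_1[[\hbar]]$, such that
\be g\,\cD\,g^{-1}=D\ .\ee
The conjugated product is then $D$-flat. By Section \ref{Sec:4.1}, it is the expansion of a product $*$ on $\Omega(N)[[\hbar]]$ for which $d$ is a derivation:
\be \tau(\o*\eta)=g\big(g^{-1}\tau\o\circ g^{-1}\tau\eta\big)\ .\label{ast}\ee
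Since $g^{-1}\tau$ maps forms to ${\cal V}$, the operator $p\,g^{-1}\tau$ is an equivalence from $(*,d)$ to $(\star,d)$. Thus $\mu$ is gauge equivalent to $\tau(*-\wedge)$, where $*$ is in the class of \eqref{star}.

\subsection{The bijection}

Consider the diagram
\be \ft(N)\ \xrightarrow{\ \tau\ }\ \Omega(N;\ft)\ \xrightarrow{\ U^A\ }\ \Omega(N;\fd)\ \xleftarrow{\ \tau\ }\ \fd(N)\ .\label{zigzag}\ee
The outer arrows are morphisms of differential graded Lie algebras, and they are quasi-isomorphisms by Section \ref{Sec:4.1}. For the middle arrow, use the finite filtration by form degree. On the associated graded complexes, $D$ drops out and $U_1^A$ reduces to the fiberwise map $U_1$. At fixed $m$ and fixed $z$-degree, Section \ref{Sec:3.3} shows that $U_1$ is a $GL(n)$-equivariant quasi-isomorphism of finite-dimensional complexes. It therefore remains one on sections of the associated bundles. Hence $U^A$ is an $L_\infty$-quasi-isomorphism.

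It follows that \eqref{zigzag} induces a bijection between the gauge classes of Maurer--Cartan elements of order $\hbar$ in $\ft(N)$ and in $\fd(N)$ (see Appendix \ref{App}). In $\ft(N)$ these elements are the formal differential Poisson brackets. The gauge parameters are the derivations of degree zero that commute with $d$, which are the Lie derivatives. In $\fd(N)$ they are the differential star product algebras with $d_\hbar=d$, and the gauge transformations are exactly the equivalences between these. By Section \ref{Sec:2.3}, every equivalence class has a representative with $d_\hbar=d$. By Section \ref{Sec:5.1}, the bijection sends $\pi_\hbar$ to the class of \eqref{star}. This proves the classification.

\section{Zero-forms and traces}\label{Sec:6}

In this section we compare the product of functions with Kontsevich's, determine when the integral of forms is a trace, and give examples.

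\subsection{The zero-form sector}\label{Sec:6.1}

Closed fermion lines contribute to the product of two functions. For instance, on $\Real^n$ with $\pi_\hbar=\hbar\pi$, the loop with two vertices gives
\be f\star f'=f\star_{\rm K}f'+\frac{\hbar^2}{24}\,\Upsilon^{\a\g}_\delta\,\Upsilon^{\b\delta}_\g\,\partial_\a f\,\partial_\b f'+O(\hbar^3)\ ,\ee
where $\star_{\rm K}$ is Kontsevich's product with commutator $\hbar\Pi+O(\hbar^2)$. Nevertheless, \emph{for the backgrounds of \cite{ABST}, on any manifold, the restriction of $\star$ to functions is equivalent to Kontsevich's quantization of $\hbar\Pi$.}

We first recall how the latter is defined \cite{Kontsevich,Dolgushev}. Let $\fd^{\rm bos}$ consist of all multi-differential operators on $\Real[[y]]$, including rank zero. Through $\tau$, classes of star products on $C^\infty(N)$ correspond to gauge classes of Maurer--Cartan elements in $\Omega(N;\fd^{\rm bos})$. Kontsevich's class, which does not depend on $e$, is that of the element $\mu^{\rm bos}$ given by \eqref{B}--\eqref{F} with $(L_A,\hp)$ replaced by $(A,\hbar\tau\Pi)$. Restricting operators of weight zero from $W$ to $\Real[[y]]$ is a morphism of differential graded Lie algebras. By Section \ref{Sec:5.1}, it therefore suffices to show that the restriction of $\mu$ is gauge equivalent to $\mu^{\rm bos}$.

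To this end we make two choices. First, we take $e$ such that $\lambda_\a y^\a$ is a Casimir of $\tau\Pi$ for every $\lambda\in\ker\Pi_x$. Second, we choose a matrix $G(x,y)$ with $G(x,0)=1$ such that the bracket $\hp$ of $y$ with $G\vt$ vanishes. Locally, the first choice is provided by a chart adapted to the symplectic foliation. The second is provided by the expansion of a coframe that is parallel along the leaves, which exists since $\nabla$ is flat along them. Relative to any reference choice, both conditions are affine in the new fiber coordinates, so the local solutions can be patched by a partition of unity. If we split $y=(y_\parallel,y_\perp)$, then $\tau\Pi$ contains only $\partial/\partial y_\parallel$ and is non-degenerate in these directions. Its Casimirs are thus the series in $y_\perp$.

Now change the odd fiber coordinates from $\vt$ to $(1+t(G-1))\vt$, for $0\leq t\leq1$. Over $N\times[0,1]$, this turns $d_t+D$ into a flat connection
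\be d_t+d_x+A^\a\frac{\partial}{\partial y^\a}+M\ ,\qquad M=M^\a{}_\b(x,t,y)\,\vt^\b\frac{\partial}{\partial\vt^\a}\ ,\ee
where $M^\a{}_\b$ is a one-form. It turns $\hp$ into a flat Poisson bi-vector $\hp_t$. These objects have weight zero, though they need not be supersymmetric. We insert them into \eqref{B}--\eqref{F} and restrict to $\Real[[y]]$, on which $M$ acts as zero. The result is a Maurer--Cartan element of $(\Omega(N\times[0,1];\fd^{\rm bos}),d_t+D+\dH)$, so its values at $t=0$ and $t=1$ are gauge equivalent. The value at $t=0$ is the restriction of $\mu$. Let us show that the value at $t=1$ is $\mu^{\rm bos}$.

By the choice of $G$ we have $\hp_1=\hbar\tau\Pi+\rho$, where $\rho$ is quadratic in $\vt$ and in $\partial/\partial\vt$. The Jacobi identity gives $[\tau\Pi,\rho]=0$, and the mixed component of the flatness of $\hp_1$ gives $[\tau\Pi,M]=0$. Hence, at $t=1$, neither $\rho$ nor $M$ depends on $y_\parallel$. The diagrams that contain only the vertices $\tau\Pi$ and $A$ sum to $\mu^{\rm bos}$.

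For the remaining diagrams we count dimensions. Suppose that all lines leaving a set of $s\geq1$ bulk vertices end in that set. The product of their angle forms is pulled back from a configuration space of dimension $2s-2$. The diagram therefore vanishes unless there are at most $2s-2$ such lines, that is, unless the set contains at least two vector field vertices.

Apply this to the set of all $\rho$ and $M$ vertices in a diagram. Their lines carry $\partial/\partial\vt$, and nothing outside the set depends on $\vt$. So the set must contain two $M$ vertices. By \eqref{rank}, the diagram then has no $A$ vertex and no boundary vertex. Lines from the $\tau\Pi$ vertices carry $\partial/\partial y_\parallel$ and cannot end on $\rho$ or $M$. These vertices thus form a set of the same kind without vector fields, and so there are none. No $y$-derivatives are left, so each $M$ vertex has at most one incoming line, and the diagram vanishes by (K3). This proves the claim.

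\subsection{The trace}\label{Sec:6.2}

Let $N$ be oriented. Up to normalization, $\int_N$ is the only linear functional on compactly supported $n$-forms that vanishes on the differentials of compactly supported forms. It is therefore the only candidate for a closed graded trace of degree $n$. To a bracket, formal or not, we associate
\be Z^\a:=\Upsilon^{\b\a}_\b=\tfrac12\,\Pi^{\b\g}\,T^\a_{\b\g}+S^{\a\b}_\b\ ,\label{Z}\ee
where the second expression applies when \eqref{Stensor} does, and $T$ is the torsion of $\Gamma$. This vector field appears in \cite{Hawkins} in the study of the contravariant divergence. Let us prove the following criterion. \emph{For any product with $d_\hbar=d$ in the class of $\pi_\hbar$, the integral is a graded trace if and only if $Z(\pi_\hbar)=0$. In that case the class contains a product $*$ with $d_\hbar=d$ and}
\be \int_N\o*\eta=\int_N\o\wedge\eta\ .\label{closed}\ee
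The corresponding results for functions and a chosen volume form are in \cite{FS,WC}.

For an operator $\xi$ of rank one, let $\xi^\dagger$ be its formal adjoint. For $\Phi$ of rank two, define $\Phi^\flat$ by integrating by parts, $\int\Phi(a,b)=\int\Phi^\flat(a)\,b$. These operations are algebraic in the jets of the coefficients, so they make sense on $W$. They commute with $\tau$, since the integral of forms does not depend on the coordinates.

For a bi-vector $\pi\in\ft(N)$, the operator $\pi^\flat$ is its divergence up to a sign. It is a derivation of degree zero that commutes with $d$, and hence a Lie derivative. For a function $f$ and a top form $\o$, Eq.~\eqref{Ups} gives
\be \int\{f,\o\}=\int\partial_\a f\,\big(\Upsilon^{\a\b}_\b-\partial_\b\Pi^{\a\b}\big)\,\o=\int Z(f)\,\o\ ,\ee
so that $\pi^\flat=L_Z$. The vector field $L_A$ is always divergence-free, because the two terms in \eqref{LA} contribute with opposite signs. In particular, $D$ commutes with $\dagger$.

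Next, the adjoint preserves $\fd_1$. Indeed, by \eqref{exact} any $\xi\in\fd_1$ equals $Q\lambda+\lambda Q$ with $\lambda$ of weight $-1$. Since $Q^\dagger=-Q$, the operator $\xi^\dagger$ is supersymmetric, and $\xi^\dagger1=\pm Q\lambda^\dagger1=0$. Applied in charts, the same argument shows that every equivalence $T$ commuting with $d$ obeys $T^\dagger1=1$, that is, $\int T\o=\int\o$. The trace property thus depends only on the equivalence class, and we may test it on the product \eqref{ast}.

Let $k$ be the lowest order with $Z(\pi_k)\neq0$, and put $k=\infty$ if there is none. By (K5), $C$ is skew-adjoint modulo $\hbar^k$. Moreover, all terms of $B$ through order $\hbar^k$, other than $\frac12\hbar^k\tau\pi_k$, are total derivatives. The graded commutator of $\circ$ therefore obeys
\be [\cdot,\cdot]_\circ^\flat=\hbar^k\,\tau L_{Z(\pi_k)}+O(\hbar^{k+1})\ ,\label{flatcomm}\ee
while for $k=\infty$ we have $\circ^\flat=1$.

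We now follow the steps of Section \ref{Sec:5.1}. For $j<k$ the operator $C_j$ is skew-adjoint, so we may replace $\xi_j$ by $\frac12(\xi_j-\xi_j^\dagger)$. Then $g_j=\exp(\hbar^j\xi_j)$ obeys $g_j^\dagger=g_j^{-1}$ and $g_j1=1$. Conjugation by $g_j$ keeps $C$ skew-adjoint modulo $\hbar^k$, and it sends $\Phi^\flat$ to $g_j\Phi^\flat g_j^{-1}$. For $k=\infty$ this gives $*^\flat=1$, which is \eqref{closed} and implies the trace property. For finite $k$, these steps preserve \eqref{flatcomm}. The remaining steps change the product first at order $\hbar^k$, by $\pm\dH\xi_k$, which is graded symmetric and drops out of the commutator. Hence
\be \int_N[\o,\eta]_*=\hbar^k\int_N L_{Z(\pi_k)}\o\wedge\eta+O(\hbar^{k+1})\ ,\ee
which does not vanish identically. This proves the criterion.

In summary, for $\pi_\hbar=\hbar\pi$ the only obstruction to a trace is the one at first order. For the model \eqref{action}, a closed graded trace of top degree exists precisely when $\Pi^{\b\g}T^\a_{\b\g}=0$.

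\subsection{Examples}

Let the $\Upsilon^{\a\b}_\g$ be the structure constants of a left-symmetric algebra, and let $\Pi^{\a\b}=(\Upsilon^{\a\b}_\g-\Upsilon^{\b\a}_\g)\phi^\g$. This defines a differential Poisson bracket on $\Real^n$ \cite{MT}. Unless it vanishes, it lies outside the class treated in \cite{ABST}: either $\Pi$ has non-constant rank, or $\Pi=0$ and $S=\Upsilon$ cannot be removed. The components of $Z$ are the traces of the right multiplications. Thus the algebra of strictly upper triangular matrices gives a product with a trace, while a unital algebra never does.

The simplest case, $\{\phi,\theta\}=\theta$ on the line, illustrates Section \ref{Sec:2.3}. It is the first-order term of the finite difference calculus. There, functions multiply pointwise and, with $f_\pm(\phi)=f(\phi\pm\hbar/2)$,
\be f\star(u\theta)=f_+u\,\theta\ ,\qquad (u\theta)\star f=f_-u\,\theta\ ,\qquad d_\hbar f=\frac{f_+-f_-}{\hbar}\,\theta\ .\ee
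We have $d_\hbar f=(J\partial f)\theta$ with $J=\sinh(\hbar\partial/2)/(\hbar\partial/2)$, so acting with $J^{-1}$ on one-forms restores the undeformed $d$. The integral is not a trace, in agreement with $Z=\partial$.

\section{Conclusion and remarks}\label{Sec:7}

We have shown that the disk diagrams of the differential Poisson sigma model define a covariant, associative star product of forms, which establishes the proposal of \cite{ABST} at the level of the Feynman series. Neither a deformation of the de Rham operator nor higher homotopies are needed, and the result holds for every differential Poisson algebra. Once the bracket is allowed to depend on $\hbar$, these products exhaust the differential star product algebras up to equivalence.

By Section \ref{Sec:4.5}, the cohomology ring of $\delta_{\rm f}$ on the boundary vertex operators receives no perturbative corrections. The same is familiar from the A model, with which the model was compared in \cite{ABST,AS}. In particular, the bracket that $\pi$ induces on de Rham cohomology, noted in \cite{AS}, is zero. The deformation is visible only on the forms themselves, where Section \ref{Sec:5} shows that it retains the full formal bracket up to formal diffeomorphisms.

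One motivation of \cite{ABST} was to formulate higher spin gravity by actions of Chern--Simons type on general manifolds. The gauge invariance of such actions rests on associativity, the Leibniz rule and a closed graded trace. The first two always hold, and the third holds exactly when the vector field \eqref{Z} vanishes.

Some questions remain open. We have not shown that the zero-form sector lies in Kontsevich's class when $S\neq0$ or when $\Pi$ has non-constant rank, since the fermions can then no longer be decoupled as in Section \ref{Sec:6.1}. The brackets of positive intrinsic degree introduced in \cite{AST} are not covered, because \eqref{vanish} uses that all vertices have weight zero. Finally, all our statements concern formal power series in $\hbar$.

\appendix
\section{Conventions and standard facts}\label{App}

The variables $\theta$, $\vt$ and $dx$ are odd and anticommute with one another, and the Koszul sign rule is understood. The worldsheet action \eqref{action} is written in the conventions of \cite{ABST}. We use $\nabla_\a V^\b=\partial_\a V^\b+\Gamma^\b_{\a\g}V^\g$ and $T^\a_{\b\g}=2\Gamma^\a_{[\b\g]}$. At each order in $\hbar$, all differential operators have bounded order. A $j$-form valued in operators of rank $r$ and weight zero has Lie degree $j+r-1$.

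A Maurer--Cartan element of a differential graded Lie algebra with differential $\partial$ is an element $\mu$ of degree one with $\partial\mu+\frac12[\mu,\mu]=0$. An $L_\infty$-morphism $U$ sends it to the Maurer--Cartan element $\sum_kU_k(\mu,\dots,\mu)/k!$. Twisting $U$ by $\mu$, as in \eqref{UA}, gives an $L_\infty$-morphism for the differentials shifted by $\mu$ and by its image. If $U_1$ is a quasi-isomorphism, then $U$ induces a bijection between gauge classes of Maurer--Cartan elements with coefficients in $\hbar\Real[[\hbar]]$ \cite{Kontsevich,Dolgushev,Yekutieli}. For an element $\mu_t+dt\,\xi_t$ of order $\hbar$ over an interval, the Maurer--Cartan equation says that $\partial_t\mu_t$ is the infinitesimal gauge transformation generated by $\xi_t$. Integrating order by order in $\hbar$ shows that $\mu_0$ and $\mu_1$ are gauge equivalent.

Property (K4) holds because a diagram in which a boundary vertex receives no line has an integrand pulled back from a space of lower dimension. Likewise, in (K3), the position of a bulk vertex with a single line attached cannot be saturated by one angle form. The case of one incoming and one outgoing line is Kontsevich's vanishing result for linear vector fields.

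The theorem of \cite{FS} states that, for divergence-free polyvector fields on $\Real^l$ with a constant volume form, an operator $\Phi=U_k(\g_1,\dots,\g_k)$ of rank $r$ obeys
\be \int\Phi(f_1,\dots,f_r)\,f_{r+1}=(-1)^r\int\Phi(f_2,\dots,f_{r+1})\,f_1\ .\ee
For $r=1$ this is skew-adjointness. For $r=2$, taking $f_3=1$ on the supports of $f_1$ and $f_2$ and using (K4) gives $\Phi^\flat=0$. This is (K5) for even coordinates.

Finally, the identities of Section \ref{Sec:3.2} pass from $\Real^l$, with $l$ arbitrary, to $W$. After using the Leibniz rule and integrating by parts, each of them says that a linear combination of operators attached to graphs vanishes. The coefficients do not depend on the target, and odd coordinates only introduce the Koszul signs. Tadpoles occur only in (K5), where they vanish because the vertices are divergence-free. Graphs with two lines from one vertex to the same target vanish by graded skew-symmetry. Given any other graph, introduce one even coordinate for each line. Assign to each vertex the product of the coordinates of its incoming lines, times the wedge product of the derivatives along its outgoing lines. These polyvector fields are divergence-free, and evaluation at the origin singles out the given graph. Hence the coefficient of each such graph vanishes separately, and the identities hold on $W$.

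\begin{thebibliography}{99}

\bibitem{Chu} C.-S.~Chu and P.-M.~Ho, \emph{Poisson algebra of differential forms}, Int. J. Mod. Phys. A {\bf 12} (1997) 5573.

\bibitem{Beggs} E.~J.~Beggs and S.~Majid, \emph{Semiclassical differential structures}, Pacific J. Math. {\bf 224} (2006) 1.

\bibitem{Hawkins} E.~Hawkins, \emph{The structure of noncommutative deformations}, J. Diff. Geom. {\bf 77} (2007) 385, arXiv:math/0504232.

\bibitem{Kontsevich} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. {\bf 66} (2003) 157, arXiv:q-alg/9709040.

\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \emph{A path integral approach to the Kontsevich quantization formula}, Commun. Math. Phys. {\bf 212} (2000) 591.

\bibitem{ABST} C.~Arias, N.~Boulanger, P.~Sundell and A.~Torres-Gomez, \emph{2D sigma models and differential Poisson algebras}, arXiv:1503.05625.

\bibitem{AST} C.~Arias, P.~Sundell and A.~Torres-Gomez, \emph{Differential Poisson sigma models with extended supersymmetry}, arXiv:1607.00727.

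\bibitem{BCL} T.~Basile, A.~Chatzistavrakidis and S.~Lavau, \emph{Supersymmetric Poisson and Poisson-supersymmetric sigma models}, arXiv:2504.13114.

\bibitem{AS} C.~Arias and P.~Sundell, \emph{A-type sigma models from differential Poisson geometry}, arXiv:2607.29668.

\bibitem{MT} S.~Majid and W.-Q.~Tao, \emph{Noncommutative differentials on Poisson--Lie groups and pre-Lie algebras}, Pacific J. Math. {\bf 284} (2016) 213.

\bibitem{Tagliaferro} A.~Tagliaferro, \emph{A star product for differential forms on symplectic manifolds}, arXiv:0809.4717.

\bibitem{Zumino} S.~McCurdy and B.~Zumino, \emph{Covariant star product for exterior differential forms on symplectic manifolds}, arXiv:0910.0459.

\bibitem{CFrel} A.~S.~Cattaneo and G.~Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. {\bf 208} (2007) 521.

\bibitem{LSX} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. {\bf 356} (2018) 27.

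\bibitem{FS} G.~Felder and B.~Shoikhet, \emph{Deformation quantization with traces}, Lett. Math. Phys. {\bf 53} (2000) 75, arXiv:math/0002057.

\bibitem{Fedosov} B.~V.~Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Diff. Geom. {\bf 40} (1994) 213.

\bibitem{CFT} A.~S.~Cattaneo, G.~Felder and L.~Tomassini, \emph{From local to global deformation quantization of Poisson manifolds}, Duke Math. J. {\bf 115} (2002) 329, arXiv:math/0012228.

\bibitem{Dolgushev} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. {\bf 191} (2005) 147, arXiv:math/0307212.

\bibitem{BCM} F.~Bonechi, A.~S.~Cattaneo and P.~Mnev, \emph{The Poisson sigma model on closed surfaces}, JHEP {\bf 01} (2012) 099.

\bibitem{WC} T.~Willwacher and D.~Calaque, \emph{Formality of cyclic cochains}, Adv. Math. {\bf 231} (2012) 624, arXiv:0806.4095.

\bibitem{Yekutieli} A.~Yekutieli, \emph{MC elements in pronilpotent DG Lie algebras}, J. Pure Appl. Algebra {\bf 216} (2012) 2338.

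\end{thebibliography}

\end{document}
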